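\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\MAR}{\MA_{\R}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
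\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\title[Monge--Amp\`ere equations and symmetric polynomials]{Monge--Amp\`ere equations on Calabi--Yau hypersurfaces via elementary symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hultgren, Jonsson, Mazzon and McCleerey proved that, on a maximally degenerate Calabi--Yau hypersurface of projective space, the non-Archimedean Monge--Amp\`ere equation for a symmetric measure on the skeleton is solved by a toric metric. We give a short proof of this theorem and of its tropical counterpart. The elementary symmetric polynomials exhibit the hypersurface as a finite cover of a weighted projective space, with one sheet for each chamber of the skeleton, and the solution is pulled back from the base.
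\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix $d\ge1$ and a homogeneous polynomial $f\in\C[z_0,\dots,z_{d+1}]$ of degree $d+2$. We assume that $f$ is \emph{admissible}: its restriction to each nonempty intersection of coordinate hyperplanes is nonzero and has smooth zero scheme. Over $K:=\C(\!(t)\!)$, the hypersurface
\begin{equation}\label{eq:family}
  X:=\{z_0\cdots z_{d+1}+tf(z)=0\}\subset\P^{d+1}_K\tag{$\star$}
\end{equation}
is a smooth Calabi--Yau variety, which we polarize by $L:=\cO(d+2)|_X$. Its essential skeleton $\Sk(X)\subset X^\an$, see~\cite{KS06,MN15}, is parametrized by the boundary of a simplex,
\[
  B:=\Big\{w\in\R^{d+2}\ \Big|\ \max_jw_j=0,\ \sum_jw_j=-1\Big\}.
\]
The group $G:=S_{d+2}$ permutes the coordinates of $B$, and so acts on $\Sk(X)$, although it need not preserve $X$. We call $G$-invariant objects \emph{symmetric}.

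A continuous semipositive metric $\Psi$ on $L^\an$ has a Chambert-Loir measure $\MA(\Psi)$, of mass $(d+2)^{d+1}$. The equation $\MA(\Psi)=\nu$ was solved in great generality in~\cite{BFJ15}, and Li~\cite{Li23} showed that structural information on its solution leads to special Lagrangian fibrations. For the family~\eqref{eq:family}, such information is provided by the main theorem of Hultgren, Jonsson, Mazzon and McCleerey~\cite{HJMM24}.

\begin{thmA}
Let $\nu$ be a symmetric positive measure of mass $(d+2)^{d+1}$ on $\Sk(X)$. Then the equation $\MA(\Psi)=\nu$ has a continuous semipositive solution, and each such solution extends to a symmetric, continuous, semipositive toric metric on $\cO_{\P^{d+1}}(d+2)^\an$.
\end{thmA}

They deduce it from a tropical statement. Set $\Delta:=\{a\in\R_{\ge0}^{d+2}\mid\sum_ja_j=d+2\}$, and let $\cQ_\sym\subset C^0(B)$ consist of the symmetric functions on $B$ of the form
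\begin{equation}\label{eq:Q}
  \psi(w)=\max_{a\in\Delta}\big(\langle a,w\rangle-c(a)\big),\tag{$\ast$}
\end{equation}
with $c$ continuous and convex on $\Delta$.\footnote{In~\cite{HJMM24}, $B$ is viewed inside $\R^{d+2}/\R(1,\dots,1)$ and $\Delta$ is translated by $-(1,\dots,1)$. This changes~\eqref{eq:Q} by a constant on $B$, so the class $\cQ_\sym$ is the same.} Such a function is convex on each facet $\tau_i:=B\cap\{w_i=0\}$. Let $\cM_\sym$ be the space of symmetric positive measures on $B$ of mass $(d+2)^{d+1}/d!$.

\begin{thmB}
Exactly one continuous map $\psi\mapsto\nu_\psi$ from $\cQ_\sym$ to $\cM_\sym$ satisfies
\begin{equation}\label{eq:dagger}
  \nu_\psi|_{\tau_i^\circ}=\MAR(\psi|_{\tau_i^\circ})\quad\text{for all $\psi$ and $i$}.\tag{$\dagger$}
\end{equation}
It descends to a homeomorphism from $\cQ_\sym/\R$ onto $\cM_\sym$.
\end{thmB}

The purpose of this note is to give short proofs of both theorems. The proof of Theorem~A does not pass through Theorem~B, and it yields a description of the solution that appears to be new. Write $e_k$ for the $k$-th elementary symmetric polynomial in $z_0,\dots,z_{d+1}$.

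\begin{thmC}
The map $\pi:=[e_1:\dots:e_{d+1}]$ is a finite morphism of degree $(d+2)!$ from $X$ onto the toric variety $Y:=\P(1,2,\dots,d+1)$. Every solution in Theorem~A is the pullback under $\pi$ of a continuous semipositive toric metric on $\cO_Y(d+2)^\an$.
\end{thmC}

The use of permutation symmetry in this problem goes back to Li's work on the Fermat family~\cite{Li22}, from which Pille-Schneider~\cite{PS22} obtained Theorem~A for that family and Lebesgue measure. The proof in~\cite{HJMM24} develops a variational theory of c-convex functions on two dual singular affine manifolds. It then passes to $X^\an$ using affinoid torus fibrations~\cite{NXY19} and Vilsmeier's local comparison of the real and non-Archimedean operators~\cite{Vil21}.

The real part of that argument was later recast and extended in~\cite{Li24,AH23,AHJMM24}. Closest to our first two sections is the work of Delcroix and Hultgren~\cite{DH24}, who showed that invariant optimal transport plans preserve Weyl chambers, and combined this with the solvability criterion of~\cite{AH23}. The non-Archimedean comparison has been extended to toric metrics on arbitrary subvarieties of toric varieties by Lin~\cite{Lin26}, using $\delta$-forms. The weak metric SYZ conjecture, which~\cite{HJMM24} derives for~\eqref{eq:family} by the method of~\cite{Li23}, has since been treated for general polarized maximal degenerations by Blum--Liu~\cite{BL26} and Li~\cite{Li26}. We use none of these results, and we do not revisit that application.

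\subsection*{Strategy}
The polynomials $e_1,\dots,e_{d+2}$ are coordinates on the quotient $\P^{d+1}/G$. On $X$ the last one, $e_{d+2}=-tf$, is small, and discarding it leaves the finite map $\pi$. The degree of $\pi$ equals the number of chambers of $B$, and $\pi$ maps every chamber onto the same simplex $\Sigma\subset Y^\an$. Over the interior of $\Sigma$, the chambers therefore account for all the sheets of $\pi$.

On the toric variety $Y$, the Monge--Amp\`ere equation is a classical problem for convex functions on $\R^d$. By the projection formula, the pullback of its solution solves the equation on $X$. Replacing each $|e_k|$ by the size of its largest monomial turns this pullback into a toric metric on $\P^{d+1}$, and the maximum principle shows that nothing has changed on $X$.

No singular affine structures, charts, affinoid torus fibrations or local non-Archimedean pluripotential theory are needed, nor is the existence theorem of~\cite{BFJ15}. The three facts about metrics that we quote are stated in~\S\ref{sec:metrics}.

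\subsection*{Structure}
In~\S\ref{sec:setup} we fold $B$ onto $\Sigma$, and in~\S\ref{sec:trop} we prove Theorem~B. The map $\pi$ is studied in~\S\ref{sec:CY}, and Theorems~A and~C are proved in~\S\ref{sec:NA}.

\subsection*{Notation}
We set $R:=\C[\![t]\!]$, normalize $\log|t|=-1$, and write metrics additively. Functions carry the uniform topology and measures the weak topology. The volume of $E\subset\R^d$ is $|E|$. On $\tau_i$, any $d$ of the coordinates $w_j$, $j\ne i$, are integral affine coordinates. For a convex function $g$, $\MAR(g)$ is the Alexandrov measure $E\mapsto|\partial g(E)|$. It is local, invariant under integral affine isomorphisms, and continuous under locally uniform convergence; see~\cite[Chapter~2]{Fig17}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toric setup}\label{sec:setup}

\subsection{Folding the skeleton}
For $w\in\R^{d+2}$, let $s_k(w)$ be the sum of the $k$ largest coordinates of $w$. On $B$ we have $s_1=0$ and $s_{d+2}=-1$. The remaining sums define a map
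\[
  \rho:=(s_2,\dots,s_{d+1})\colon B\to\R^d
\]
whose fibers are the $G$-orbits. The \emph{chambers} of $B$ are the $G$-translates of $B\cap\{w_0\ge\dots\ge w_{d+1}\}$. On the latter, $\rho=(w_1,w_1+w_2,\dots,w_1+\dots+w_d)$. Thus $\rho$ restricts on each chamber to an integral affine isomorphism onto the $d$-simplex $\Sigma:=\rho(B)$. A point of $\Sigma^\circ$ has $|G|$ preimages, each with pairwise distinct coordinates.

For a positive measure $\mu$ on $\Sigma$, let $\rho^*\mu$ be the sum of its copies on the $|G|$ chambers. Then $\rho^*$ is a homeomorphism onto the space of symmetric positive measures on $B$, with inverse $|G|^{-1}\rho_*$.

\subsection{A class of convex functions}
Consider the simplex
\[
  P:=\Big\{b=(b_2,\dots,b_{d+1})\in\R_{\ge0}^d\ \Big|\ b_1:=d+2-\sum_{k=2}^{d+1}kb_k\ge0\Big\}.
\]
Its volume is $(d+2)^d/(d!\,(d+1)!)$, so that
\begin{equation}\label{eq:vol}
  |G|\,|P|=(d+2)^{d+1}/d!.
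\end{equation}
Let $\cU_0$ be the set of finite maxima
\begin{equation}\label{eq:PL}
  u(b)=\max_j\big(\langle b,x_j\rangle-c_j\big),\qquad b\in P,
\end{equation}
with distinct $x_j\in\Sigma^\circ\cap\Q^d$ and $c_j\in\Q$, and let $\cU$ be its closure in $C^0(P)$. By approximation, $\cU$ contains $\max_{x\in Z}(\langle\cdot,x\rangle-h(x))$ for every continuous function $h$ on a nonempty compact set $Z\subset\Sigma$. The functions in $\cU$ are convex and uniformly Lipschitz, so $\cU/\R$ is compact.

For $u\in\cU$ and $x\in\R^d$, set $u^*(x):=\max_{b\in P}(\langle b,x\rangle-u(b))$. Then
\begin{equation}\label{eq:inv}
  u(b)=\max_{x\in\Sigma}\big(\langle b,x\rangle-u^*(x)\big).
\end{equation}
Indeed, this holds for~\eqref{eq:PL} because $u^*(x_j)\le c_j$, and it passes to uniform limits.

\subsection{Symmetric functions on the skeleton}
Let $\one_k\in\R^{d+2}$ consist of $k$ ones followed by zeros. For $\beta_1,\dots,\beta_{d+2}\ge0$ we have
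\begin{equation}\label{eq:rearr}
  \max_{\gamma\in G}\Big\langle\gamma\sum_k\beta_k\one_k,w\Big\rangle=\sum_k\beta_ks_k(w),
\end{equation}
since a permutation that sorts $w$ maximizes all the terms at once. For $b\in P$, put $a(b):=\sum_{k=1}^{d+1}b_k\one_k\in\Delta$. To $u\in\cU$ we attach the symmetric convex function on $\R^{d+2}$ given by
\begin{equation}\label{eq:psi}
  \tilde\psi_u(w):=\max_{b\in P}\Big(\sum_{k=1}^{d+1}b_ks_k(w)-u(b)\Big)
  =\max_{b\in P,\,\gamma\in G}\big(\langle\gamma a(b),w\rangle-u(b)\big).
\end{equation}
Its restriction to $B$ is $\psi_u:=u^*\circ\rho$. The next lemma is a form of the fundamental theorem on symmetric tropical polynomials, cf.~\cite{CK16}.

\begin{lem}\label{lem:fold}
The map $u\mapsto\psi_u$ is an isometry of $\cU$ onto $\cQ_\sym$.
\end{lem}
\begin{proof}
Using $s_k\le ks_1$ for one inequality and $b=0$ for the other, we get $\tilde\psi_u=(d+2)\max_jw_j+O(1)$. The Legendre transform of $\tilde\psi_u$ is thus bounded on $\Delta$ and infinite elsewhere. Being convex and lower semicontinuous on a simplex, it is continuous~\cite[Theorem~10.2]{Roc70}. Hence $\psi_u\in\cQ_\sym$. The map is an isometry by~\eqref{eq:inv} and the definition of $u^*$.

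Now let $\psi\in\cQ_\sym$. By symmetry, we may replace $\langle a,w\rangle$ in~\eqref{eq:Q} by $\max_\gamma\langle\gamma a,w\rangle$. The decreasing rearrangement of $a\in\Delta$ is $\sum_k\beta_k\one_k$, with $\beta_k\ge0$ and $\sum_kk\beta_k=d+2$. For $w\in B$, \eqref{eq:rearr} gives
\[
  \max_\gamma\langle\gamma a,w\rangle=\langle b,\rho(w)\rangle-\beta_{d+2},\quad\text{where }b=(\beta_2,\dots,\beta_{d+1})\in P.
\]
So $\psi=g\circ\rho$, where $g\in C^0(\Sigma)$ is a supremum of affine functions $\langle b,\cdot\rangle-\lambda$ with $b\in P$. Define $u\in\cU$ by $u(b):=\max_{x\in\Sigma}(\langle b,x\rangle-g(x))$. Then $u^*\le g$ on $\Sigma$. Each of the above affine functions satisfies $u(b)\le\lambda$, and hence lies below $u^*$. Thus $g=u^*|_\Sigma$ and $\psi=\psi_u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The tropical Monge--Amp\`ere equation}\label{sec:trop}

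\subsection{The equation on a simplex}
For $u\in\cU$, set $\mu_u:=\MAR(u^*)$. The subgradients of $u^*$ lie in $P$. If $u$ is differentiable at $b\in P^\circ$, then $b\in\partial u^*(x)$ iff $x=\nabla u(b)$, and $\nabla u(b)\in\Sigma$ by~\eqref{eq:inv}. So $\mu_u$ is the image under $\nabla u$ of Lebesgue measure on $P$; it is a measure on $\Sigma$ of mass $|P|$. For a function of the form~\eqref{eq:PL},
\begin{equation}\label{eq:atoms}
  \mu_u=\sum_j|P_j|\,\delta_{x_j},
\end{equation}
where $P_j\subset P$ is the cell on which the $j$-th term is maximal.

The following result is classical, see~\cite{Bre91}. We include the standard proof, whose existence part follows~\cite{AHA98}.

\begin{prop}\label{prop:real}
The map $u\mapsto\mu_u$ is a homeomorphism from $\cU/\R$ onto the space of positive measures on $\Sigma$ of mass $|P|$.
\end{prop}
\begin{proof}
The map is continuous and $\cU/\R$ is compact, so it suffices to show that it is injective with dense image.

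Let $\mu=\sum_jm_j\delta_{x_j}$, with finitely many distinct $x_j\in\Sigma$, $m_j>0$ and $\sum_jm_j=|P|$. The function
\[
  F(c):=\int_P\max_j\big(\langle b,x_j\rangle-c_j\big)\,db+\sum_jm_jc_j
\]
is unchanged when the same constant is added to all $c_j$, and $F(c)\ge\sum_jm_jc_j-O(1)$ when $\min_jc_j=0$. It therefore has a minimum. As the cells overlap in null sets, $\partial F/\partial c_j=m_j-|P_j|$. By~\eqref{eq:atoms}, a minimizer gives $u\in\cU$ with $\mu_u=\mu$. Hence the image is dense.

Suppose next that $\mu_u=\mu_v=\mu$. For almost every $b\in P$,
\[
  u(b)+u^*(\nabla v(b))\ge\langle b,\nabla v(b)\rangle=v(b)+v^*(\nabla v(b)).
\]
Integrating gives $\int_Pu+\int u^*d\mu\ge\int_Pv+\int v^*d\mu$, and exchanging $u$ and $v$ shows that equality holds. So $\nabla v(b)\in\partial u(b)$ almost everywhere. The Lipschitz function $u-v$ then has zero gradient almost everywhere, and is constant.
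\end{proof}

\subsection{Proof of Theorem~B}
For $\psi=\psi_u$, define $\nu_\psi:=\rho^*\mu_u$. By Lemma~\ref{lem:fold}, Proposition~\ref{prop:real} and~\eqref{eq:vol}, this induces a homeomorphism $\cQ_\sym/\R\to\cM_\sym$.

To verify~\eqref{eq:dagger}, we may assume by continuity and symmetry that $u\in\cU_0$ and $i=0$. The facet $\tau_0$ is the union of $(d+1)!$ chambers, on each of which $\rho$ is an integral affine isomorphism. The two sides of~\eqref{eq:dagger} therefore agree on the interiors of these chambers. These interiors have mass $(d+1)!\,|P|$ by~\eqref{eq:atoms}, and $\nu_\psi$ has no other mass in $\tau_0^\circ$. It remains to show that $\MAR(\psi|_{\tau_0^\circ})$ has total mass at most $(d+1)!\,|P|$.

The slope of $\langle a,\cdot\rangle$ on $\tau_0$ is the class of $(a_1,\dots,a_{d+1})$ in $\R^{d+1}/\R(1,\dots,1)$. In this space, consider the convex set
\[
  W:=\Big\{\max_{j\ge1}a_j+\sum_{j\ge1}a_j-(d+2)\min_{j\ge1}a_j\le d+2\Big\},
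\]
which is invariant under $S_{d+1}$. The unimodular substitution $b_k=a_{k-1}-a_k$, $2\le k\le d+1$, identifies $W\cap\{a_1\ge\dots\ge a_{d+1}\}$ with $P$, and the slope of $\langle a(b),\cdot\rangle$ with $b$. In particular, $W$ is compact, of volume $(d+1)!\,|P|$. On $\tau_0$ the coordinate $w_0$ is a largest one, so in~\eqref{eq:psi} we only need those $\gamma$ that fix the index $0$. Thus $\psi|_{\tau_0}$ is a maximum of affine functions with slopes in $W$. As $W$ is closed and convex, it contains all subgradients of $\psi|_{\tau_0^\circ}$. This proves~\eqref{eq:dagger}.

Finally, we argue as in~\cite{HJMM24} for uniqueness. If $u\in\cU_0$, the open facets carry all the mass of $\nu_{\psi_u}$, so~\eqref{eq:dagger} determines this element of $\cM_\sym$. Such functions $\psi_u$ are dense in $\cQ_\sym$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calabi--Yau hypersurfaces}\label{sec:CY}

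\subsection{Metrics and their measures}\label{sec:metrics}
Let $Z$ be a normal projective $K$-variety of dimension $d$, with an ample $\Q$-line bundle $H$. A \emph{Fubini--Study metric} on $H^\an$ is one of the form $r^{-1}\max_i\log|\sigma_i|$, for finitely many sections $\sigma_i$ of $rH$ without common zero. Uniform limits of these are continuous and semipositive. We use the following facts.
\begin{itemize}
\item[(M1)] \emph{The definition of $\MA$}~\cite{CL06}. If $r\phi$ is induced by an ample line bundle $\cH$ on a normal projective $R$-model $\cZ$ of $Z$, then
\[
  \MA(\phi)=r^{-d}\sum_Em_E\,(\cH^d\cdot E)\,\delta_{v_E}.
\]
Here $E$ runs over the components of $\cZ_0$, $m_E=\ord_E(t)$, and $v_E=m_E^{-1}\ord_E$. The operator $\MA$ is continuous under uniform convergence of continuous semipositive metrics.
\item[(M2)] \emph{Uniqueness}~\cite{YZ17}. Two continuous semipositive metrics on $H^\an$ with the same measure differ by a constant.
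\item[(M3)] \emph{Toric varieties}~\cite[Theorem~4.8.11]{BPS14}. Suppose $(Z,H)$ is toric, with torus coordinates $\chi=(\chi_1,\dots,\chi_d)$. Let $\iota\colon\R^d\to Z^\an$ be the continuous map sending $x$ to the Gauss point, at which $\log|\sum_m\lambda_m\chi^m|=\max_m(\log|\lambda_m|+\langle m,x\rangle)$. If a continuous semipositive metric $\phi$ equals $g(\log|\chi|)$ in a toric trivialization, with $g$ convex, then $\MA(\phi)=d!\,\iota_*\MAR(g)$.
\end{itemize}
We need (M3) only for piecewise affine $g$, where it expresses the fact that the degree of a toric variety is the normalized volume of its polytope.

\subsection{The essential skeleton}
We recall the identification $\Sk(X)\simeq B$, which is part of the statement of Theorem~A. Let $\cX\subset\P^{d+1}_R$ be defined by~\eqref{eq:family}. Its special fiber $\cX_0$ is the union of the coordinate hyperplanes, and $K_{\cX}+\cX_0\sim0$. Where $f\ne0$, the pair $(\cX,\cX_0)$ is snc. Near a point of $\cX_0$ where $f=0$, admissibility makes $\cX$ \'etale locally the toric variety $\{\zeta_1\cdots\zeta_m=t\eta\}\times\A^{d-m}$, whose toric boundary is $\cX_0+\{\eta=0\}$. Toric pairs are log canonical, so a divisorial valuation centered in $\{\eta=0\}$ has positive log discrepancy with respect to $(\cX,\cX_0)$. Hence $\Sk(X)$ consists of the monomial valuations along the strata of $\cX_0$, normalized by $v(t)=1$; see~\cite{MN15,NX16}.

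These form a continuous family $(v_w)_{w\in B}$ of valuations on $K(X)$, with
\begin{equation}\label{eq:vw}
  \log|z_j/z_i|=w_j-w_i\quad\text{at $v_w$}.
\end{equation}
This is all we use about $\Sk(X)$.

\subsection{A finite cover}
Let $Y:=\Proj K[y_1,\dots,y_{d+1}]$, where $\deg y_k=k$. This is a normal toric variety with torus coordinates $y_k/y_1^k$, $2\le k\le d+1$. The ample $\Q$-line bundle $L_Y:=\cO_Y(d+2)$ has polytope $P$, with $b\in P$ corresponding to the monomial $y^b:=\prod_{k=1}^{d+1}y_k^{b_k}$. Let $\iota\colon\R^d\to Y^\an$ be as in (M3).

\begin{lem}\label{lem:cover}
Setting $y_k=e_k$ defines a finite surjective morphism $\pi\colon X\to Y$ of degree $|G|$, with $\pi^*L_Y=L$. Moreover, $\pi(v_w)=\iota(\rho(w))$ for all $w\in B$.
\end{lem}
\begin{proof}
Suppose $e_1,\dots,e_{d+1}$ vanish at $z\in X(\overline K)$, and scale so that $\max_j|z_j|=1$. Then the $z_j$ are the roots of $T^{d+2}\pm z_0\cdots z_{d+1}$, so all of them have absolute value $1$. This contradicts $|z_0\cdots z_{d+1}|=|tf(z)|<1$. Hence $\pi$ is a morphism. Since $\pi^*L_Y=L$ is ample and $\dim X=\dim Y$, it is finite and surjective, and~\eqref{eq:vol} gives
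\[
  \deg\pi=\frac{(L^d)}{(L_Y^d)}=\frac{(d+2)^{d+1}}{d!\,|P|}=|G|.
\]

By continuity, it suffices to prove the last claim when $\rho(w)\in\Sigma^\circ$ and $1,s_2(w),\dots,s_{d+1}(w)$ are linearly independent over $\Q$. The $w_j$ are then distinct, so each $e_k$ has a unique largest monomial at $v_w$. By~\eqref{eq:vw}, $\log|y_k/y_1^k|=s_k(w)$ at $\pi(v_w)$. Since $\log|K^\times|=\Z$, the nonzero terms of any Laurent polynomial in the $y_k/y_1^k$ have distinct absolute values at this point. It is therefore the Gauss point $\iota(\rho(w))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The non-Archimedean Monge--Amp\`ere equation}\label{sec:NA}

\subsection{Two toric metrics}
A function $u\in\cU$ defines a toric metric $\phi_u$ on $L_Y^\an$, and a symmetric toric metric $\Psi_u=\tilde\psi_u(\log|z|)$ on $\cO_{\P^{d+1}}(d+2)^\an$, by
\[
  \phi_u:=\max_{b\in P}\Big(\sum_{k=1}^{d+1}b_k\log|y_k|-u(b)\Big),\qquad
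  \Psi_u:=\max_{b\in P}\Big(\sum_{k=1}^{d+1}b_k\,s_k(\log|z|)-u(b)\Big).
\]
Here $\log|z|=(\log|z_j|)_j$ and $0\cdot(-\infty)=0$. Both metrics are $1$-Lipschitz in $u$.

If $u\in\cU_0$, we only need to let $b$ run over the vertices of the cells $P_j$. These are rational and include the vertices of $P$. For sufficiently divisible $r$, \eqref{eq:psi} then gives
\begin{equation}\label{eq:FS}
  r\phi_u=\max_b\log\big|t^{ru(b)}y^{rb}\big|,\qquad
  r\Psi_u=\max_{b,\gamma}\log\big|t^{ru(b)}z^{r\gamma a(b)}\big|.
\end{equation}
A pure power of every coordinate occurs, so these are Fubini--Study metrics. It follows that $\phi_u$ and $\Psi_u$ are continuous and semipositive for all $u\in\cU$. On the torus of $Y$, $\phi_u-(d+2)\log|y_1|$ is the function $u^*$ of the variables $\log|y_k/y_1^k|$. Thus (M3) reads
\begin{equation}\label{eq:MAY}
  \MA(\phi_u)=d!\,\iota_*\mu_u.
\end{equation}

\subsection{Pulling back the equation}
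\begin{thm}\label{thm:pull}
For every $u\in\cU$ we have $\MA(\pi^*\phi_u)=d!\,\rho^*\mu_u$ and $\pi^*\phi_u=\Psi_u|_X$.
\end{thm}
\begin{proof}
All terms are continuous in $u$, so we may assume $u\in\cU_0$. The sections defining $r\phi_u$ in~\eqref{eq:FS} give a finite morphism $Y\to\P^N_K$. Let $\cY$ and $\cX'$ be the normalizations of $\P^N_R$ in $Y$ and in $X$. As $R$ is excellent, these are normal projective models, with finite morphisms
\[
  \cX'\to\cY\to\P^N_R.
\]
The pullbacks $\cH$ and $\cH'$ of $\cO(1)$ to $\cY$ and $\cX'$ are ample, and they induce $r\phi_u$ and $r\pi^*\phi_u$.

\smallskip
\emph{The measure.} Let $E$ be a component of $\cY_0$. Since $\cH$ is ample, $\MA(\phi_u)$ charges $v_E$. By~\eqref{eq:MAY} and~\eqref{eq:atoms}, $v_E=\iota(x)$ for some $x\in\Sigma^\circ$. The components $F$ of $\cX'_0$ over $E$ correspond to the extensions $v_F$ of $v_E$ to $K(X)$, and their ramification indices and residue degrees satisfy
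\[
  \sum_F\frac{m_F}{m_E}\,[\C(F):\C(E)]=\deg\pi=|G|.
\]
But Lemma~\ref{lem:cover} provides $|G|$ distinct extensions, namely the $v_w$ with $\rho(w)=x$. So there are no others, and every term of the sum equals $1$. By the projection formula,
\[
  m_F\,(\cH'^{\,d}\cdot F)=m_E\,(\cH^d\cdot E).
\]
In view of (M1), $\MA(\pi^*\phi_u)$ gives each of these $v_w$ the mass that $\MA(\phi_u)$ gives $\iota(x)$. Every component of $\cX'_0$ lies over some $E$, so $\MA(\pi^*\phi_u)=d!\,\rho^*\mu_u$.

\smallskip
\emph{The metric.} The ultrametric inequality gives $\log|e_k|\le s_k(\log|z|)$, with equality wherever the $|z_j|$ are pairwise distinct. Since $b_k\ge0$, we get $\pi^*\phi_u\le\Psi_u$ on $X^\an$. Equality holds at every $v_F$, because we have just seen that $v_F=v_w$ with $\rho(w)\in\Sigma^\circ$.

Let $\sigma\in H^0(X,rL)$ be one of the sections defining $r\Psi_u$ in~\eqref{eq:FS}. At each $v_F$ we have $\log|\sigma|\le r\Psi_u=r\pi^*\phi_u$. This says that $\sigma$, viewed as a rational section of $\cH'$, has no pole along $F$. As $\cX'$ is normal, $\sigma$ is a regular section of $\cH'$, and so $\log|\sigma|\le r\pi^*\phi_u$ on all of $X^\an$. Taking the maximum over $\sigma$ gives $\Psi_u|_X\le\pi^*\phi_u$.
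\end{proof}

\begin{proof}[Proof of Theorems~A and~C]
The first assertion of Theorem~C is in Lemma~\ref{lem:cover}. Let $\nu$ be a symmetric positive measure on $\Sk(X)\simeq B$ of mass $(d+2)^{d+1}$. By~\eqref{eq:vol}, $\nu=d!\,\rho^*\mu$ for a positive measure $\mu$ on $\Sigma$ of mass $|P|$. Proposition~\ref{prop:real} gives $u\in\cU$ with $\mu_u=\mu$. By Theorem~\ref{thm:pull}, the metric $\Psi_u|_X=\pi^*\phi_u$ has measure $\nu$. By (M2), any other solution is obtained by adding a constant to $u$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:pull} also gives $\MA(\Psi_u|_X)=d!\,\nu_{\psi_u}$, which is the comparison between the tropical and non-Archimedean operators in~\cite[Theorem~8.1]{HJMM24}. The last paragraph of its proof is the elementary case, for ample models, of the domination principle of~\cite{BFJ15}.
\end{rmk}

\begin{exam}
For $d=1$, the map $\pi$ is a cover of degree $6$ of $\P(1,2)\simeq\P^1$ by a plane cubic. It folds the triangle $B$ onto $\Sigma=[-\frac12,0]$, and $P=[0,\frac32]$. For the uniform measure we get $u(b)=\frac{b^2}6-\frac b2$. Hence, for every admissible $f$, the solution is
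\[
  \max_{0\le b\le3/2}\Big((3-2b)\log|z_0+z_1+z_2|+b\log|z_0z_1+z_0z_2+z_1z_2|+\frac b2-\frac{b^2}6\Big).
\]
\end{exam}

\end{document}
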